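\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\nb}{\bar n}

\title{The exact degree threshold for Hamiltonian cycles\\ in $k$-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Krueger, Pritikin, and Thompson \cite{DKPT} found an asymptotically tight minimum degree condition for a large $k$-partite graph with arbitrary part sizes to be Hamiltonian. We determine the exact condition for every number of vertices $n\geq 3$ and every choice of part sizes not exceeding $n/2$. Their error term $\gamma n$ can be replaced by $0$ or $1$, and we decide which in every case. We also determine, up to an additive constant, the threshold when each vertex must be adjacent to a fixed proportion of the vertices outside its part. This solves both problems posed in \cite{DKPT}. The main tool is a lemma which turns a cycle missing one vertex into a numerical obstruction.
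\end{abstract}

\section{Introduction}

Throughout, $n\geq 3$ and $P=(n_1,\dots,n_k)$ is a partition of $n$ with $n/2\geq n_1\geq\dots\geq n_k\geq 1$. A \textbf{$P$-graph} is a $k$-partite graph with parts $V_1,\dots,V_k$, where $|V_i|=n_i$. (A part with more than $n/2$ vertices would rule out a Hamiltonian cycle.) We write $u\sim v$ if $u$ and $v$ are adjacent, and $\delta(V_i)$ for the least degree of a vertex of $V_i$. For $I\subseteq[k]$, let $V_I=\bigcup_{i\in I}V_i$ and $n(I)=|V_I|$. We set
\[ m=\floor{n/2}+1,\qquad s_i=n_1+\dots+n_i,\qquad \nb_i=n-n_i, \]
and let $\lambda\geq 2$ be the least index with $s_\lambda\geq m$.

By Dirac's theorem \cite{D}, minimum degree $n/2$ forces a Hamiltonian cycle. Moon and Moser \cite{MM} showed that minimum degree greater than $n/4$ is enough in balanced bipartite graphs. Chen, Faudree, Gould, Jacobson, and Lesniak \cite{CFGJL} extended both results to balanced $k$-partite graphs, with a bound which is sharp up to an additive constant, and DeBiasio and Spanier \cite{DS} found the exact bound in the balanced case.

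Arbitrary part sizes were treated by DeBiasio, Krueger, Pritikin, and Thompson \cite{DKPT}. Let
\[ h=\ceiling{\frac n2}+\min\left\{n_\lambda,\floor{\frac m\lambda}\right\},\qquad
\Phi=\max\left\{h,\ \max_{i\in[k]}\min\left\{n_i+s_i,\ceiling{\frac{n+n_i}{2}}\right\}\right\}. \]
This is the function $\Phi=\max\{f,g,h\}$ of \cite{DKPT}: in their notation, the inner minimum equals $f_i$ for $i<\mu$, equals $g$ for $i=\mu$, and is at most $g$ for $i>\mu$.

\begin{theorem}[DeBiasio, Krueger, Pritikin, Thompson \cite{DKPT}]\label{old}
Let $k\geq2$ and $\gamma>0$, and let $n$ be sufficiently large. Every $P$-graph with $\delta(V_i)\geq\Phi+\gamma n-n_i$ for all $i\in[k]$ has a Hamiltonian cycle.
\end{theorem}

They showed that $\gamma n$ cannot be replaced by $-1$, and asked for the least constant $c=c(P)$ by which it can be replaced \cite[Problem 1.5]{DKPT}. The result of \cite{DS} answers this for balanced $P$. We answer it for every $P$. Let
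\[ M=\max_{i\in[k]}\min\left\{n_i+s_i,\floor{\frac{n+n_i}{2}}\right\}\qquad\text{and}\qquad \Phi^*=\max\{h,M+1\}. \]
Call $P$ \textbf{exceptional} if it is one of the following:
\begin{enumerate}[label=(E\arabic*)]
\item $(2t,2t,1)$, where $t\geq1$;
\item $(2,\dots,2,1)$ with $2t$ parts of size $2$, where $t\geq1$;
\item $(3,3,2)$ or $(3,3,1,1)$.
\end{enumerate}
Set $\Theta=\Phi^*+1$ if $P$ is exceptional and $\Theta=\Phi^*$ otherwise. Our main result is the following.

\begin{theorem}\label{main}
For every $n\geq3$ and every $P$, if $G$ is a $P$-graph such that
\[ \delta(V_i)\geq\Theta-n_i\quad\text{for all }i\in[k], \]
then $G$ has a Hamiltonian cycle.
\end{theorem}

The bound cannot be lowered for any partition.

\begin{proposition}\label{tight}
For every $P$ there is a non-Hamiltonian $P$-graph with $\delta(V_i)\geq\Theta-n_i-1$ for all $i\in[k]$.
\end{proposition}

\begin{corollary}\label{cor}
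If $P$ is exceptional or $\Phi=M$, then $c(P)=1$. Otherwise $c(P)=0$.
\end{corollary}

The second problem of \cite[Problem 1.6]{DKPT} asks for a function $\Psi$ of $P$ such that, for large $n$, the condition $\delta(V_i)\geq\Psi\nb_i+\gamma n$ forces a Hamiltonian cycle while $\delta(V_i)\geq\Psi\nb_i-1$ does not. Call a triple $(I,L,x)$ \textbf{admissible} if $I$ and $L$ are disjoint non-empty subsets of $[k]$ and $x$ is an integer with
\[ 1\leq x<n/2\qquad\text{and}\qquad n-n(I\cup L)\leq x\leq n(I)\leq n/2. \]
Let $\Psi$ be the largest of $1/2$ and the following numbers, all of which are less than $1$:
\begin{itemize}
\item $\displaystyle\psi(I)=\min\left\{\min_{i\in I}\frac{n-m}{\nb_i},\ 1-\frac{(|I|-1)m}{\sum_{i\in I}\nb_i}\right\}$, for $I\subseteq[k]$ with $n(I)\geq m$;
\item $\displaystyle\psi(I,L,x)=\min\left\{\min_{i\in I}\frac{x}{\nb_i},\ \min_{j\in L}\left(1-\frac{x}{\nb_j}\right)\right\}$, for admissible $(I,L,x)$.
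\end{itemize}
This function solves the problem, with $1$ in place of $\gamma n$ and for all $n\geq 3$.

\begin{theorem}\label{prop}
Every $P$-graph with $\delta(V_i)\geq\Psi\nb_i+1$ for all $i\in[k]$ has a Hamiltonian cycle.
\end{theorem}

\begin{proposition}\label{proptight}
For every $P$ there is a non-Hamiltonian $P$-graph with $\delta(V_i)\geq\Psi\nb_i-1$ for all $i\in[k]$.
\end{proposition}

Theorem \ref{old} was proved by means of robust expansion. Our argument is closer to those of \cite{CFGJL} and \cite{DS}, which count, part by part, the non-neighbors of a vertex missed by a longest cycle. That approach starts from a dominating cycle, which is available when the minimum degree is at least $(n+2)/3$, whereas here degrees can be as small as about $n/4$. We use the partition itself to find a cycle of length $n-1$, and we then enlarge the neighborhood of the missing vertex in a manner modeled on Woodall's hopping lemma \cite{W}.

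Section \ref{sec:ex} contains the proofs of Propositions \ref{tight} and \ref{proptight}. Section \ref{sec:paths} collects what we need about Hamiltonian paths. Section \ref{sec:cycles} contains the main lemma and the proofs of Theorems \ref{main} and \ref{prop}.

\subsection{An open problem and further observations}

A graph $G$ is \textbf{1-tough} if, whenever $G-X$ is disconnected, it has at most $|X|$ components. None of our tightness examples is 1-tough. This suggests the following question about arbitrary degree bounds. Proposition \ref{criterion} answers it under an additional hypothesis, but we have not settled it in general.

\begin{problem}
Suppose that every $P$-graph with $\delta(V_i)\geq d_i$ for all $i\in[k]$ is 1-tough. Must every such graph be Hamiltonian?
\end{problem}

We next record the numerical facts used later.

\begin{observation}\label{obs}
The following hold.
\begin{enumerate}[label=(\roman*)]
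\item If $n(I)\geq m$, then $|I|\geq\lambda$, and so $\max I\geq\lambda$.
\item $n/2<h\leq\Phi^*\leq n$.
\item Let $\phi$ be an integer, and put $D=n-\phi$, $q=m-D$, and $d_i=\phi-n_i$. Then $\phi\geq h$ if and only if
\begin{equation}\label{H}
q>\min\{n_\lambda,\floor{m/\lambda}\},
\end{equation}
and $\phi\geq M+1$ if and only if
\begin{equation}\label{F}
d_i>\min\{s_i,D\}\quad\text{for all }i\in[k].
\end{equation}
\item If $P$ is exceptional, then $\Phi^*=h$. The value of $n-\Phi^*$ is $t$ in (E1), $2t-1$ in (E2), and $2$ in (E3).
\end{enumerate}
\end{observation}

\begin{proof}
(i) Any $\lambda-1$ parts contain at most $s_{\lambda-1}<m$ vertices.

(ii) This follows from $\lambda\leq m$ and $1\leq n_i\leq n/2$.

(iii) We have $q=\phi-\ceiling{n/2}+1$, which gives the first statement. For the second, $\phi>n_i+s_i$ means that $d_i>s_i$, and $\phi>\floor{(n+n_i)/2}$ means that $2\phi>n+n_i$, that is, $d_i>D$.

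(iv) In the three cases $(n,\lambda,h)$ is $(4t+1,2,3t+1)$, $(4t+1,t+1,2t+2)$, and $(8,2,6)$. Each time $M+1\leq\floor{(n+n_1)/2}+1=h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main} and Proposition \ref{tight} give $c(P)=\Theta-\Phi$. By the definitions, $\max\{h,M\}\leq\Phi\leq\Phi^*$. So $\Phi^*=\Phi+1$ if $\Phi=M$, and $\Phi^*=\Phi$ otherwise. If $P$ is exceptional, then $\Phi^*=\Phi$ by Observation \ref{obs}(iv).
\end{proof}

\section{Tightness examples}\label{sec:ex}

A \textbf{demand vector} is a list $\bd=(d_1,\dots,d_k)$ of integers with $d_i\leq\nb_i$. A $P$-graph \textbf{satisfies} $\bd$ if $\delta(V_i)\geq d_i$ for all $i$. Given $\bd$, we always write
\[ D_i=\nb_i-d_i\qquad\text{and}\qquad q_i=m-D_i. \]
So a $P$-graph satisfies $\bd$ exactly when, for each $i$, every vertex of $V_i$ has at most $D_i$ non-neighbors outside $V_i$. Note that
\begin{equation}\label{nq}
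n_i-q_i=n-m-d_i,
\end{equation}
so that $q_i\leq n_i$ if and only if $d_i<n/2$. A \textbf{barrier} for $\bd$ is either of the following:
\begin{enumerate}[label=(B\arabic*)]
\item a set $I\subseteq[k]$ with $0\leq q_i\leq n_i$ for all $i\in I$ and $\sum_{i\in I}q_i\leq m\leq n(I)$;
\item an admissible triple $(I,L,x)$ with $d_i\leq x$ for all $i\in I$ and $D_j\geq x$ for all $j\in L$.
\end{enumerate}
The next two constructions are adapted from \cite[Section 2]{DKPT}. In the second we take $|T|=|S|$ rather than $|T|=|S|-1$, and this accounts for the difference between $\Phi^*$ and $\Phi$.

\begin{lemma}\label{construct}
If $\bd$ has a barrier, then some $P$-graph satisfying $\bd$ is not 1-tough, and hence not Hamiltonian.
\end{lemma}

\begin{proof}
Start with the complete $k$-partite $P$-graph.

For (B1), choose $S\subseteq V_I$ with $|S|=m$ and $|S\cap V_i|\geq q_i$ for all $i\in I$, and delete the edges inside $S$. A vertex of $S\cap V_i$ loses at most $m-q_i=D_i$ neighbors, and $S$ is an independent set of size greater than $n/2$.

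For (B2), choose $S\subseteq V_I$ and $T\subseteq V_{[k]\setminus I}$, both of size $x$, such that $T$ contains every vertex outside $V_{I\cup L}$. This is possible by admissibility. Delete every edge with one end in $S$ and the other outside $T$. Each vertex of $V_I$ is still adjacent to all of $T$, each vertex of $V_L$ loses at most $x$ neighbors, and the other vertices lose none. Since $2x<n$, removing $T$ leaves at least $x+1$ components.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
Let $\phi=\Theta-1\leq n$, and define $D$, $q$, and $\bd$ as in Observation \ref{obs}(iii). Then $D_i=D$ and $q_i=q$ for all $i$.

\textbf{Case 1} ($P$ is exceptional). Here $D=n-\Phi^*$ is given by Observation \ref{obs}(iv). Start with the complete $k$-partite $P$-graph. In (E1) and (E2), color half of each even part red and half blue, and delete all red--blue edges. Each vertex loses at most $D$ neighbors, and the uncolored vertex is a cut vertex. In (E3), keep only a perfect matching between $V_1$ and $V_2$. Each vertex loses at most two neighbors, and removing the two vertices outside $V_1\cup V_2$ leaves three components. (Similar graphs appear in \cite{DS} for the partition $(2,\dots,2)$.)

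\textbf{Case 2} ($P$ is not exceptional and $\Phi^*=h$). Then $q=\min\{n_\lambda,\floor{m/\lambda}\}$, so $[\lambda]$ is a barrier of type (B1).

\textbf{Case 3} ($P$ is not exceptional and $\Phi^*>h$). Then $\phi=M\geq h$, so $D<n/2$, \eqref{H} holds, and \eqref{F} fails. Let $i$ be the least index with $d_i\leq\min\{s_i,D\}$. Suppose that $i\geq\lambda$. Then $d_{\lambda-1}\leq d_\lambda\leq D<n/2$, so $q\leq n_\lambda$. By the minimality of $i$,
\[ (\lambda-1)q\leq s_{\lambda-1}<d_{\lambda-1}\leq D=m-q, \]
which contradicts \eqref{H}. Hence $i<\lambda$ and $s_i\leq n/2$. Also $d_i=\phi-n_i\geq1$, so $([i],[k]\setminus[i],d_i)$ is a barrier of type (B2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proptight}]
Suppose first that $\Psi=1/2$. Split the vertex set into two sides so that the whole set and each part are divided as evenly as possible. Join two vertices if they are on the same side and in different parts. This graph is disconnected, and $\delta(V_i)\geq\frac{n-1}{2}-\frac{n_i+1}{2}=\frac{\nb_i}{2}-1$.

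Now suppose that $\Psi>1/2$, and let $d_i=\floor{\Psi\nb_i}$. Then $(1-\Psi)\nb_i\leq D_i\leq m$. If $\Psi=\psi(I)$, then $d_i\leq n-m$ for $i\in I$ and $\sum_{i\in I}D_i\geq(|I|-1)m$, so $I$ is a barrier. If $\Psi=\psi(I,L,x)$, then $(I,L,x)$ is a barrier. In both cases Lemma \ref{construct} applies.
\end{proof}

\section{Hamiltonian paths and vertices of low degree}\label{sec:paths}

On an oriented path or cycle, $w^+$ and $w^-$ denote the successor and predecessor of $w$, and we use the same notation for sets of vertices. Two vertices are \textbf{linked} if they are the ends of a Hamiltonian path. A vertex $z$ of $G$ is \textbf{removable} if $G-z$ is Hamiltonian. A vertex is \textbf{low} if its degree is less than $n/2$, and a part is \textbf{low} if it contains a low vertex. Since $\nb_i\geq n/2$, a low vertex has a non-neighbor outside its part.

A $P$-graph is \textbf{saturated} if it is not Hamiltonian and any two non-adjacent vertices in different parts are linked. Every non-Hamiltonian $P$-graph can be made saturated by adding edges.

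We begin with the standard argument of Ore \cite{O}.

\begin{fact}\label{rot}
Let $G$ be non-Hamiltonian, and consider a Hamiltonian path oriented from $u$ to $v$. Each of the $d(u)$ vertices of $N(u)^-$ is linked to $v$, and hence not adjacent to $v$. In particular, $d(u)+d(v)\leq n-1$, so $u$ or $v$ is low.
\end{fact}

\begin{proof}
For $w\in N(u)$, replacing the edge $w^-w$ by $uw$ gives a Hamiltonian path from $w^-$ to $v$.
\end{proof}

If both ends lie in the same part, we can ignore that part when counting.

\begin{lemma}\label{skip}
Let $G$ be a non-Hamiltonian $P$-graph. If $u,v\in V_i$ are linked and $d(u)+d(v)\geq\nb_i+2$, then $V_i$ contains a removable vertex.
\end{lemma}

\begin{proof}
List the vertices outside $V_i$ as $w_1,\dots,w_{\nb_i}$, in their order along a Hamiltonian path from $u$ to $v$. Among the indices $j\in[\nb_i-1]$, at least $d(u)-1$ satisfy $u\sim w_{j+1}$ and at least $d(v)-1$ satisfy $v\sim w_j$. So some $j$ satisfies both. The cycle $u\dots w_jv\dots w_{j+1}u$ misses only the vertices strictly between $w_j$ and $w_{j+1}$. These lie in the independent set $V_i$, so there is at most one. There is exactly one because $G$ is not Hamiltonian.
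\end{proof}

When the low parts contain at most half of the vertices, the proof of Chv\'atal's theorem \cite{C} gives a barrier.

\begin{lemma}\label{fewlow}
Let $G$ be a saturated $P$-graph satisfying $\bd$. If $\bd$ has no barrier, then the low parts of $G$ contain at least $m$ vertices in total.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices of the low parts, and suppose that $n(I)\leq n/2$. By Dirac's theorem there is a low vertex. Let $u$ be one of largest degree, and let $x=d(u)$. Then $d_i\leq x$ for all $i\in I$, and $x\geq1$ because $u$ is linked to some vertex. Let $L=\{j\notin I:V_j\not\subseteq N(u)\}$. Then $n-n(I\cup L)\leq x<n/2$, so $L\neq\emptyset$.

Let $j\in L$ and $v\in V_j\setminus N(u)$. Then $u$ and $v$ are linked and $v$ is not low. By Fact \ref{rot}, at least $x$ vertices are linked to $v$. All of them are low, and so they lie in $V_I$. Thus $n(I)\geq x$ and $D_j\geq x$. So $(I,L,x)$ is a barrier, a contradiction.
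\end{proof}

\section{Removable vertices and Hamiltonian cycles}\label{sec:cycles}

\subsection{From a removable vertex to a barrier}

The following count is used twice.

\begin{fact}\label{weight}
Let $G$ be a $P$-graph satisfying $\bd$, let $X\subseteq V(G)$, and let $y\in V_i$. If $|N(y)\cup X|<n/2$, then $|V_i\setminus X|\geq q_i$.
\end{fact}

\begin{proof}
The sets $N(y)$ and $X\cap V_i$ are disjoint, so $|X\cap V_i|\leq n-m-d_i=n_i-q_i$.
\end{proof}

We now prove the main lemma. The two independent sets $S$ and $R$, and the count in Case 3, are adapted from \cite{CFGJL} and \cite{DS}. The descent in Claim \ref{c1} follows the idea of \cite{W}.

\begin{lemma}\label{key}
Let $G$ be a non-Hamiltonian $P$-graph satisfying $\bd$. Suppose that $G$ has a removable vertex $z$ such that $d(z)\geq d_i$ and $d(z)>D_i$ for every low part $V_i$. Then $\bd$ has a barrier.
\end{lemma}

\begin{proof}
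Let $z\in V_\ell$, and let $C$ be an oriented Hamiltonian cycle of $G-z$. No two neighbors of $z$ are consecutive on $C$, so $z$ is low, and $d(z)>D_\ell\geq1$.

Put $X_0=N(z)$. Given $X_t$, if there is an index $j\neq\ell$ such that
\begin{equation}\label{rule}
V_j\not\subseteq X_t,\qquad V_j\cap(X_t^+\cup X_t^-)=\emptyset,\qquad D_j<|X_t|,
\end{equation}
choose one and put $X_{t+1}=X_t\cup V_j$. Let $X$ be the set at which this process stops, and let $x=|X|\geq d(z)\geq2$. Since the parts are independent, no two vertices of $X$ are consecutive on $C$, and so $x<n/2$. Define
\[ S=X^+\cup\{z\},\qquad R=X^-\cup\{z\},\qquad U=V(G)\setminus X. \]
Then $|S|=|R|=x+1$ and $S\cup R\subseteq U$. As $z$ has no neighbor in $U$,
\begin{equation}\label{U}
|U\setminus V_\ell|\leq D_\ell.
\end{equation}
Call a path \emph{good} if its vertex set is $V(G)\setminus\{z\}$ and none of its edges has both ends in $X$.

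\begin{claim}\label{c1}
Let $G'\supseteq G$ be any graph on $V(G)$. If $G'$ has a good path from a vertex of $X$ to a vertex $y$, then it has a good path from a vertex of $X_0$ to $y$. Consequently, if $G'$ has a good path with both ends in $X$, then $G'$ is Hamiltonian.
\end{claim}

Among the good paths from a vertex $b\in X$ to $y$, choose one for which $b$ entered $X$ as early as possible, and orient it from $b$ to $y$. Suppose that $b\in X_{t+1}\setminus X_t$, and let $V_j$ be the part added at that step. At least $|X_t|-1\geq D_j$ vertices of $X_t$ have a successor on the path. These successors lie outside $X$, and hence outside $V_j$. Now $b$ has at most $D_j$ non-neighbors outside $V_j$ in $G$, and $z$ is one of them. So $b$ is adjacent to the successor $w'$ of some $w\in X_t$. Replacing $ww'$ by $bw'$ gives a good path from $w$ to $y$, contrary to the choice of $b$. Hence $b\in X_0$. For the second statement, apply the first to each end in turn and close the path through $z$.

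\begin{claim}\label{c2}
Any two vertices of $S$ are linked, and so are any two vertices of $R$. Hence each of $S$ and $R$ is independent and contains at most one vertex which is not low.
\end{claim}

By symmetry it is enough to consider $S$. For $w\in X$, Claim \ref{c1} applied to the path $C-ww^+$ shows that $z$ and $w^+$ are linked. For distinct $v,w\in X$, let $G'=G+v^+w^+$. Deleting $vv^+$ and $ww^+$ from $C$ and adding $v^+w^+$ gives a good path in $G'$ from $v$ to $w$. So $G'$ has a Hamiltonian cycle, and this cycle must use $v^+w^+$. The last statement follows from Fact \ref{rot}.

\medskip
Call the $x$ components of $C-X$ \emph{segments}. Their first vertices form $X^+$ and their last vertices form $X^-$.

\begin{claim}\label{c3}
Let $Q$ be a segment with first vertex $u$ and last vertex $v$, where possibly $u=v$. Let $ww^+$ be an edge of $C$ with neither end in $Q$. Then $w\not\sim u$ or $w^+\not\sim v$.
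\end{claim}

Otherwise, remove $Q$ from $C$ and insert it between $w$ and $w^+$. This gives a good path with ends $u^-,v^+\in X$, contrary to Claim \ref{c1}.

\medskip
Let $I$ be the set of indices of the low parts which meet $S\cup R$. Then $\ell\in I$, and
\begin{equation}\label{I}
d_i\leq x,\qquad D_i<x,\qquad 0<q_i\leq n_i\qquad\text{for all }i\in I.
\end{equation}

\begin{claim}\label{c4}
For every $i\in I$, the part $V_i$ meets both $S$ and $R$.
\end{claim}

Suppose not. By symmetry we may assume that $V_i$ meets $R$ but not $S$, so $i\neq\ell$. Let $R\cap V_i=\{v_1,\dots,v_\rho\}$, and let $u_j$ be the first vertex of the segment ending at $v_j$. Then $u_j\notin V_i$, so $u_j\neq v_j$ and $u_j\notin R$. Thus the $2\rho$ vertices $u_j$ and $v_j^+$ are distinct and lie outside $V_i\cup R$. For each ordered pair $j\neq j'$, Claim \ref{c3} gives $v_{j'}\not\sim u_j$ or $v_j\not\sim v_{j'}^+$. The resulting $\rho(\rho-1)$ non-adjacent pairs are distinct, so some $v_j$ has at least $\rho-1$ non-neighbors outside $V_i\cup R$. It also has $x+1-\rho$ non-neighbors in $R\setminus V_i$. Hence $D_i\geq x$, contrary to \eqref{I}. This proves the claim.

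\medskip
\textbf{Case 1} ($n(I)\leq n/2$). By Claim \ref{c2}, $n(I)\geq|S|-1=x$. Let $L=\{j\notin I:V_j\not\subseteq X\}$. Then $n-n(I\cup L)\leq x<n/2$, so $L\neq\emptyset$ and $(I,L,x)$ is admissible. Let $j\in L$. If $V_j$ is disjoint from $S\cup R$, then $D_j\geq x$, since \eqref{rule} fails for $X$. Otherwise $V_j$ is not low and meets, say, $S$. By Claim \ref{c2} it meets $S$ in exactly one vertex, and this vertex has $x$ non-neighbors in $S\setminus V_j$. Again $D_j\geq x$. So $(I,L,x)$ is a barrier.

\medskip
From now on $n(I)\geq m$. Let $J\subseteq I$ be minimal subject to $\ell\in J$ and $n(J)\geq m$. Note that $|J|\geq2$. We show that $J$ is a barrier. If it is not, then \eqref{I} gives
\begin{equation}\label{J}
\sum_{i\in J}q_i\geq m+1.
\end{equation}

\textbf{Case 2} ($J=\{\ell,i\}$). Here \eqref{J} says that $D_\ell+D_i\leq m-1\leq n/2$. By Claims \ref{c2} and \ref{c4}, each of $S\cap V_\ell$ and $R\cap V_\ell$ has at most $D_i$ vertices, one of which is $z$. So at most $2(D_i-1)$ edges of $C$ join $X$ to $V_\ell$. No edge of $C$ lies inside $X$ or inside $V_\ell$, so every other edge of $C$ has an end in $U\setminus V_\ell$. By \eqref{U},
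\[ n-1\leq2(D_i-1)+2D_\ell\leq n-2, \]
a contradiction.

\textbf{Case 3} ($|J|\geq3$). Let $p=n-m-x\geq0$. By \eqref{nq} and \eqref{I}, $q_j\leq n_j-p$ for all $j\in J$. Fix $i\in J\setminus\{\ell\}$. The minimality of $J$ gives $n(J\setminus\{i\})\leq m-1$, so by \eqref{J},
\[ q_i\geq m+1-(m-1-2p)=2p+2. \]
We show that $|U\cap V_i|\geq q_i$. If $V_i\cap S\cap R=\emptyset$, then Claims \ref{c2} and \ref{c4}, together with $2m\leq n+2$, give
\[ |U\cap V_i|\geq|S\cap V_i|+|R\cap V_i|\geq2(x+1-D_i)\geq2(q_i-p-1)\geq q_i. \]
Otherwise let $y\in V_i\cap S\cap R$, so that $y$ by itself is a segment. By Claim \ref{c2}, $N(y)$ is disjoint from $S\cup R$. By Claim \ref{c3}, no two vertices of $N(y)$ are consecutive on $C$. Thus $N(y)\cup X$ is a subset of $V(C)$ with no two consecutive vertices, and Fact \ref{weight} gives $|U\cap V_i|\geq q_i$.

Summing over $i$ and using \eqref{U} and \eqref{J}, we get
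\[ D_\ell\geq\sum_{i\in J\setminus\{\ell\}}q_i\geq m+1-q_\ell=D_\ell+1, \]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemmas \ref{skip} and \ref{key} leave only a boundary case, which is where the exceptional partitions arise. For part of that case we use the following theorem.

\begin{theorem}[Jung \cite{J}]\label{jung}
Let $G$ be a 1-tough graph on $n\geq11$ vertices. If $d(u)+d(v)\geq n-4$ for all distinct non-adjacent vertices $u$ and $v$, then $G$ is Hamiltonian.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi\geq\Phi^*$ be an integer, and define $D$, $q$, and $\bd$ as in Observation \ref{obs}(iii), so that \eqref{H} and \eqref{F} hold. Suppose that a non-Hamiltonian $P$-graph $G$ satisfies $\bd$. It is enough to show that $P$ is exceptional and that $D$ has the value listed in Observation \ref{obs}(iv), since then $\phi=\Phi^*<\Theta$. We may assume that $G$ is saturated.

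First, $\bd$ has no barrier. One of type (B1) would give $q\leq n_\lambda$ and $\lambda q\leq m$ by Observation \ref{obs}(i), contrary to \eqref{H}. One of type (B2) would give $d_i\leq x\leq\min\{s_i,D\}$ for $i=\max I$, contrary to \eqref{F}. Next we show the following.
\begin{itemize}
\item[($*$)] If $v$ has a non-neighbor outside its part, then $v$ is linked to a vertex in its own part. In particular, that part is low.
\end{itemize}
Let $W\neq\emptyset$ be the set of vertices linked to $v$, and let $i$ be the largest index such that $V_i$ meets $W$. By Fact \ref{rot}, $d_i\leq|W|\leq s_i$. So $|W|\geq d_i>D$ by \eqref{F}. As $v$ has no neighbor in $W$, the set $W$ meets the part of $v$. This proves ($*$).

Let $r$ be the largest index of a low part. By Lemma \ref{fewlow}, $r\geq\lambda$. Thus $q\leq n_r\leq n_\lambda$, and \eqref{H} gives $\lambda q\geq m+1$. Consequently
\begin{equation}\label{excess}
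\sum_{i=1}^{\lambda-1}(n_i-q)\leq m-1-(\lambda-1)q\leq q-2,
\end{equation}
where every term of the sum is at least $n_r-q\geq0$.

Since $s_r\geq m>D$, we have $d_r>D$ by \eqref{F}. Also $d_r\geq d_i$ for every low part $V_i$. So Lemma \ref{key} shows that
\begin{equation}\label{norem}
\text{no removable vertex has degree at least }d_r.
\end{equation}
By ($*$) there are linked vertices $u,v\in V_r$. By Lemma \ref{skip} and \eqref{norem},
\[ 2d_r\leq d(u)+d(v)\leq\nb_r+1=d_r+D+1. \]
Hence $d(u)=d(v)=d_r=D+1$, and therefore
\begin{equation}\label{border}
n=n_r+2D+1,\qquad n_r=\begin{cases}2q-2&\text{if $n$ is odd,}\\ 2q-3&\text{if $n$ is even.}\end{cases}
\end{equation}

\textbf{Case 1} ($n$ is odd). Every term of the sum in \eqref{excess} is at least $q-2\geq0$, so equality holds throughout \eqref{excess}. Thus $n_1=\dots=n_r=2q-2$ and $m+1=\lambda q$, and either $\lambda=2$ or $q=2$. If $\lambda=2$, then $n=4q-3$, so $P$ is as in (E1) with $t=q-1=D$.

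Suppose that $q=2$. With $t=\lambda-1$ we have $n=4t+1$ and $D=2t-1$. Since $d_1=d_r$, no vertex is removable. Let $uw_1\dots w_{2D+1}v$ be a Hamiltonian path, and let
\[ A=\{j\in[2D]:u\sim w_{j+1}\},\qquad B=\{j\in[2D]:v\sim w_j\}. \]
These sets have size $D$ and are disjoint by Fact \ref{rot}, so they partition $[2D]$. If $j\in B$ and $j+1\in A$, then $w_{j+1}$ is removable. Hence $A=[D]$. In other words, $u$ is adjacent to $w_1,\dots,w_{D+1}$ and $v$ is adjacent to $w_{D+1},\dots,w_{2D+1}$.

It follows that for each $y\in\{u,w_1,\dots,w_D\}$ there is a path from $y$ to $w_{D+1}$ with vertex set $\{u,w_1,\dots,w_{D+1}\}$, and similarly on the other side of $w_{D+1}$. An edge between the two sides would therefore complete a Hamiltonian cycle. So every vertex other than $w_{D+1}$ has degree at most $D+1<n/2$, and hence lies in a part of size $2$. As $n=4t+1$, the partition $P$ is as in (E2).

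\textbf{Case 2} ($n$ is even and $\lambda=2$). Since $m\leq2q-1$, we have $2n_r\leq n=2m-2\leq2n_r+2$. If $n=2n_r$, then $G$ is a balanced bipartite graph, in which two vertices of the same part cannot be linked. So $n=2n_r+2$, and \eqref{border} gives $n=4D$ and $n_r=2D-1$. Also $q\leq n_r=2q-3$, so $D=q-1\geq2$. If $n_1=2D$, then $d_1=D$, contrary to \eqref{F}. Thus $n_1=n_2=2D-1$ and $r=2$. If $D=2$, then $P$ is as in (E3), so it remains to prove that $D\leq2$.

Let $H=G[V_1\cup V_2]$, so that $\delta(H)\geq D-1$. By ($*$), the two vertices outside $H$ are adjacent to every vertex of $H$. Since $G$ is not Hamiltonian, $V(H)$ cannot be partitioned into at most two paths of $H$. Since $G$ has a Hamiltonian path, it can be partitioned into three. Consider any such partition, and note that ends of different paths are non-adjacent. As $n_1=n_2$, either all three paths have even order, or one has even order, one has its ends in $V_1$, and one has its ends in $V_2$. In both cases we can label and orient them as $Q_1,Q_2,Q_3$ so that $Q_1$ starts at some $a\in V_1$, the path $Q_2$ has even order and ends in $V_1$, and $Q_3$ ends at some $b\in V_2$.

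Every $w\in N_H(a)$ has a predecessor $w^-\in V_1$ on its path. Moreover $w^-\not\sim b$, since otherwise replacing $w^-w$ by $aw$ and $w^-b$ gives a partition into two paths. The last vertex of $Q_2$ is a further non-neighbor of $b$ in $V_1$. This accounts for at least $D$ non-neighbors of $b$ in $V_1$, and hence for all of them. In particular, the last vertex $y$ of $Q_1$ is not in $V_1$. Thus in every partition of $V(H)$ into three paths, all three have even order.

It follows that $y^-\not\sim b$, since otherwise there is such a partition in which $y$ alone is a path. So $y^-\in N_H(a)^-$, that is, $y\sim a$. Any of the three paths can play the role of $Q_1$, so each is an edge or closes to a cycle. An edge between two of them would then give a partition into two paths. So $H$ has three components, each with at least $D-1$ vertices in $V_1$. Thus $3(D-1)\leq2D-1$, which gives $D\leq2$.

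\textbf{Case 3} ($n$ is even and $\lambda\geq3$). We derive a contradiction. By \eqref{excess} and \eqref{border}, $0\leq(\lambda-1)(q-3)\leq q-2$. This leaves two possibilities.
\begin{itemize}
\item $q=3$. Then $n_1\leq4$, $n_2=n_r=3$, and $n=2D+4\geq2s_2\geq12$.
\item $q=4$ and $\lambda=3$. Then equality holds in \eqref{excess}, so $n_1=n_2=n_r=5$, $n=20$, and $D=7$.
\end{itemize}
In both we have
\[ 12\leq n<3D+2,\qquad D>q,\qquad d_1\geq n/2-2\geq D,\qquad d_2=D+1. \]
By Theorem \ref{jung}, $G$ is not 1-tough. Since $G$ has a Hamiltonian path, there is a set $X$ of size $x\geq1$ such that $G-X$ has exactly $x+1$ components. Let $U=V(G)\setminus X$, so that $|U|\geq m$.

Suppose that some component is a single vertex $z$. Let $U'$ be obtained from $U$ by deleting a largest component. Then $|U'|\geq x\geq d(z)\geq D$. If $|U'|=D$, then $U'$ consists of $D$ vertices of degree at most $D$, and \eqref{F} fails for the largest $i$ such that $V_i$ meets $U'$. So $|U'|>D$, and therefore every part $V_i$ which meets $U$ contains a vertex $y\in U'$. If the component of $y$ has $j$ vertices, then $n\geq x+(x-1)+2j$, so $|N(y)\cup X|\leq x+j-1<n/2$. By Fact \ref{weight}, $|U\cap V_i|\geq q$. At least $\lambda$ parts meet $U$, so $z$ has at least $(\lambda-1)q\geq m+1-q=D+1$ non-neighbors outside its part, a contradiction.

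So every component contains an edge, and hence a vertex outside $V_1$. Every component therefore has at least $\max\{2,D+2-x\}$ vertices. If $x\geq D$, then $n\geq3x+2\geq3D+2$. If $2\leq x\leq D$, then
\[ n\geq x+(x+1)(D+2-x)=3D+2+(x-2)(D-x)\geq3D+2. \]
Both are impossible, so $x=1$. Let $A$ and $B$ be the vertex sets of the two components, where $|B|\geq n/2=m-1$. Put $\beta=|B|-D\geq q-1$ and $\alpha=n_r-\beta\leq q-2$. By \eqref{border}, $|A|=D+\alpha$. Let $\rho\geq2$ be the number of parts which meet $A$. Each of them has at least $\beta$ vertices in $B$. So each has at most $\alpha$ vertices in $A$, except that $V_1$ may have $\alpha+1$. Thus $\rho\beta\leq D+\beta$ and $D+\alpha\leq\rho\alpha+1$, which gives
\[ (\rho-1)(q-1)\leq D\leq(\rho-1)(q-2)+1. \]
Hence $\rho=2$ and $D=q-1$, contradicting $D>q$.
\end{proof}

\subsection{Proof of Theorem \ref{prop}}

We first give a class of demand vectors for which barriers are the only obstruction.

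\begin{proposition}\label{criterion}
Let $\bd$ be a demand vector such that $d_i\geq D_i+2$ and $d_j>D_i$ for all $i,j\in[k]$ with $d_i,d_j<n/2$. Then every $P$-graph satisfying $\bd$ is Hamiltonian if and only if $\bd$ has no barrier.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{construct}. For the other, let $G$ be a saturated $P$-graph satisfying $\bd$. By Dirac's theorem, $G$ has a low part. Choose a low part $V_\ell$ with $d_\ell$ as large as possible, a low vertex $v\in V_\ell$, and a non-neighbor $u\notin V_\ell$ of $v$. If $u$ is low, then $d(u)>D_\ell$ by hypothesis. If not, then $d(u)>d_\ell>D_\ell$. So by Fact \ref{rot}, more than $D_\ell$ vertices are linked to $v$, and one of them lies in $V_\ell$. Since $2d_\ell\geq d_\ell+D_\ell+2=\nb_\ell+2$, Lemma \ref{skip} gives a removable vertex $z\in V_\ell$. As $d(z)\geq d_\ell$, Lemma \ref{key} gives a barrier.
\end{proof}

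\begin{proof}[Proof of Theorem \ref{prop}]
Let $a_i=\Psi\nb_i$, $b_i=(1-\Psi)\nb_i$, and $d_i=\ceiling{a_i}+1$. All three sequences are non-decreasing. Suppose that some non-Hamiltonian $P$-graph, which we may take to be saturated, has $\delta(V_i)\geq d_i$ for all $i$. Then $\bd$ is a demand vector with $d_i\geq a_i+1$ and $D_i\leq b_i-1$. A barrier for $\bd$ would give $\psi(I)>\Psi$ or $\psi(I,L,x)>\Psi$, so there is none. By Lemma \ref{fewlow}, the largest index $r$ with $d_r<n/2$ exists and is at least $\lambda$.

Since $\Psi\geq1/2$, we have $d_i\geq D_i+2$ for all $i$. We will show that
\begin{equation}\label{goal}
b_r\leq a_1+1.
\end{equation}
Then $D_i\leq b_r-1\leq a_1<d_j$ for all $i,j\leq r$, and Proposition \ref{criterion} gives a contradiction.

Let $e_i=n-m-a_i$, so that $e_1\geq\dots\geq e_r>0$ and $m-b_i=n_i-e_i$. Since $2m\leq n+2$, to prove \eqref{goal} it is enough to show that $b_r\leq m-1-e_1$. If $I\subseteq[r]$ and $n(I)\geq m$, then the first term in the definition of $\psi(I)$ exceeds $\Psi$. So the second is at most $\Psi$, which means that
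\begin{equation}\label{bsum}
\sum_{i\in I}b_i\leq(|I|-1)m.
\end{equation}

\textbf{Case 1} ($\lambda\geq3$). Taking $I=[\lambda]$ in \eqref{bsum} gives
\[ b_\lambda\leq\sum_{i=1}^{\lambda-1}(n_i-e_i)\leq m-1-e_1-e_2. \]
Since $\Psi\geq1/2$, we also have $b_r-b_\lambda\leq a_r-a_\lambda=e_\lambda-e_r<e_2$. Adding these gives $b_r<m-1-e_1$.

\textbf{Case 2} ($\lambda=2$). Suppose that $n_1+n_r\leq n/2$. Then $n_r\leq n/4$ and $\nb_2\geq\nb_1\geq n/2+n_r$. By \eqref{bsum} with $I=\{1,2\}$, and since $a_r<n-m$,
\[ n>b_1+b_2+a_r\geq(1-\Psi)(n+2n_r)+\Psi(n-n_r)=n+(2-3\Psi)n_r. \]
So $\Psi>2/3$ and $a_r>\frac23\cdot\frac{3n}{4}=\frac n2$, a contradiction. Hence $n_1+n_r\geq m$. Now \eqref{bsum} with $I=\{1,r\}$ gives $b_r\leq n_1-e_1\leq m-1-e_1$.
\end{proof}

\end{document}
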